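\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\setlist[enumerate]{label=(\roman*),topsep=0.5ex,itemsep=0.5ex}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\PSL}{\operatorname{PSL}}
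\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE\bf Unitary error bases beyond shift-and-multiply\\[0.5ex] in every dimension greater than two}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove that for every $d \geq 3$, the algebra $M_d(\CC)$ has an orthogonal basis of unitaries that is not equivalent to a monomial basis and in which no three elements can be simultaneously diagonalized. Such a basis comes neither from a projective representation of a group, nor from a classical or quantum Latin square. These constructions thus give all tight teleportation schemes in dimension $d$ if and only if $d \leq 2$. For $d \geq 4$, we obtain uncountably many inequivalent examples. For $d = 3$, we characterize the monomial bases by the vanishing of a single trace, and we find an isolated nonmonomial basis on which the simple group of order $168$ acts.
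\end{abstract}

\section{Introduction}

A unitary error basis is a basis of $M_d(\CC)$ that consists of unitaries and is orthogonal for the trace. These bases generalize the Pauli matrices. They describe the errors of quantum codes and, by a theorem of Werner \cite{werner}, they parametrize the tight schemes for teleportation and for dense coding. Up to equivalence, the Pauli basis is the only one in dimension $2$, see \cite{vollbrecht-werner}.

Two constructions have been available from the start. The nice error bases of Knill \cite{knill} come from projective representations of groups of order $d^2$. The shift-and-multiply bases of Werner \cite{werner} come from a Latin square and $d$ complex Hadamard matrices, and they consist of monomial matrices. It is a basic problem to decide how much these constructions miss. Answering a question of Schlingemann and Werner, Klappenecker and R\"{o}tteler \cite{klappenecker-roetteler} found a nice error basis in dimension $165$ that is not equivalent to a monomial basis. Musto and Vicary \cite{musto-vicary} replaced the Latin square by a quantum Latin square, and showed that the resulting quantum shift-and-multiply bases include a nonmonomial one in dimension $4$. Reutter and Vicary \cite{reutter-vicary} then composed biunitaries of smaller size to obtain a basis in dimension $8$ that is neither nice nor quantum shift-and-multiply. As far as we know, no basis with the last property was known in any prime dimension, and it was open whether every unitary error basis in dimension $3$ is equivalent to a monomial one.

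We settle the problem in all dimensions. Our main result, Corollary \ref{cor.main}, says that \emph{for every $d \geq 3$, there is a unitary error basis that is not equivalent to a monomial basis, to a nice basis, to a quantum shift-and-multiply basis, or to the adjoint of one}. Our examples have a much stronger property. A quantum shift-and-multiply basis is the union of $d$ sets of $d$ simultaneously diagonalizable matrices, while in our examples not even three elements are simultaneously diagonalizable.

For $d \geq 4$, we start from a noncommutative $C^*$-algebra $B$ of dimension $d$, acting on itself by left multiplication. Crann, Kribs and Pereira \cite{crann-kribs-pereira} proved that $B$ has an orthonormal basis of unitaries, and Bakshi and Bhat \cite{bakshi-bhat} showed that such bases pass to the Jones basic construction. So $M_d(\CC)$ is an orthogonal sum of $d$ translates of $B$. In Section \ref{sec.large}, we rotate the bases of these translates independently and prove that almost every choice has the required properties.

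There is no noncommutative $C^*$-algebra of dimension $3$, and the second half of the article treats this case by other means. In Section \ref{sec.three}, we prove that a unitary error basis of $M_3(\CC)$ is of shift-and-multiply type as soon as $\Tr(xy^*zy^*) = 0$ for one triple of distinct elements. In Section \ref{sec.klein}, we use the difference set $\{1,2,4\} \subset \ZZ/7\ZZ$ to write down a basis in which all these traces have modulus $3/\sqrt{7}$, and we relate it to the three-dimensional representations of $\PSL_2(\mathbb{F}_7)$. In Section \ref{sec.isolated}, we prove that this basis is isolated. None of the proofs uses a computer.

\section{Preliminaries}

\subsection{Unitary error bases and their standard constructions}

We denote by $\Tr$ the unnormalized trace on $M_d(\CC)$ and by $\TT$ the unit circle. A \emph{unitary error basis} in dimension $d$ is a set $\cE \subset M_d(\CC)$ of $d^2$ unitaries such that $\Tr(xy^*) = 0$ for all distinct $x,y \in \cE$. The bases \emph{equivalent} to $\cE$ are those of the form $\{\lambda_x \, A x A' \mid x \in \cE\}$, where $A,A'$ are unitaries and $\lambda_x \in \TT$. The adjoint $\cE^* = \{x^* \mid x \in \cE\}$ and the entrywise complex conjugate $\overline{\cE}$ are again unitary error bases.

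A basis is called \emph{monomial} if each of its elements is the product of a permutation matrix and a diagonal matrix. It is called \emph{nice} if it can be indexed as $(x_g)_{g \in G}$ by a group $G$, with $x_e = 1$ and $x_g x_h \in \TT \, x_{gh}$ for all $g,h \in G$.

A \emph{quantum Latin square} is a $d \times d$ array of vectors $q_{ak} \in \CC^d$ in which every row and every column is an orthonormal basis. Given such an array and $d$ complex Hadamard matrices $H^{(a)}$ of order $d$, with entries in $\TT$, the matrices defined by
\begin{equation}\label{eq.qsm}
x_{a,j} \, e_k = H^{(a)}_{jk} \, q_{ak}
\end{equation}
form a unitary error basis, called a \emph{quantum shift-and-multiply basis} \cite{musto-vicary}. When every $q_{ak}$ is one of the standard basis vectors, one speaks of a \emph{shift-and-multiply basis} \cite{werner}.

\subsection{Commutative triples}

\begin{definition}
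Three distinct elements $x,y,z$ of a unitary error basis form a \emph{commutative triple} if there are unitaries $A,A'$ such that $AxA'$, $AyA'$ and $AzA'$ are all diagonal.
\end{definition}

This notion does not depend on the order of $x,y,z$, and it is preserved by equivalence and by taking adjoints. By the spectral theorem, $x,y,z$ form a commutative triple if and only if $xy^*$ commutes with $zy^*$.

The following two obstructions are variants of those used in \cite{musto-vicary,reutter-vicary}.

\begin{lemma}\label{lem.obstructions}
Let $\cE$ be a unitary error basis in dimension $d \geq 3$.
\begin{enumerate}
\item If $\cE$ or $\cE^*$ is equivalent to a nice basis or to a quantum shift-and-multiply basis, then $\cE$ contains a commutative triple.
\item If $\cE$ is equivalent to a monomial basis, then the unitaries $(xy^*)^{d!}$ with $x,y \in \cE$ all commute.
\end{enumerate}
\end{lemma}

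\begin{proof}
(i) For fixed $a$, the $d$ matrices in \eqref{eq.qsm} are products of the one unitary $e_k \mapsto q_{ak}$ and a diagonal matrix. Any three of them form a commutative triple.

Next let $(x_g)_{g \in G}$ be nice. If some $g \in G$ has order at least $3$, take $1, x_g, x_{g^2}$. Otherwise, $G$ is an elementary abelian $2$-group of order $d^2 \geq 16$. Fix $g \neq e$. The map $h \mapsto x_g x_h x_g^* x_h^*$ is a homomorphism to $\{\pm 1\}$. So its kernel contains an element $h \notin \{e,g\}$, and we take $1, x_g, x_h$.

(ii) The $d!$-th power of a monomial matrix is diagonal. An equivalence conjugates all products $xy^*$ by the same unitary and multiplies them by scalars.
\end{proof}

\section{Bases from noncommutative algebras of dimension $d$}\label{sec.large}

In this section, we prove the following.

\begin{theorem}\label{thm.large}
For every $d \geq 4$, there are uncountably many pairwise inequivalent unitary error bases in dimension $d$ that contain no commutative triple and are not equivalent to a monomial basis.
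\end{theorem}

Fix $d \geq 4$ and put $\theta = \exp(2\pi i/d)$. Consider the $d$-dimensional $C^*$-algebra $B = M_2(\CC) \oplus \CC^{d-4}$ with the tracial state
\[
\tau(v \oplus (\lambda_4,\ldots,\lambda_{d-1})) = \frac{1}{d} \, \bigl( 2 \Tr(v) + \lambda_4 + \cdots + \lambda_{d-1} \bigr) \; .
\]
We let $B$ act on $L^2(B,\tau) \cong \CC^d$ by left multiplication. In this way, $B \subset M_d(\CC)$, and the trace of $M_d(\CC)$ restricts to $d\,\tau$ on $B$.

We need an explicit instance of the construction in \cite{crann-kribs-pereira}. For $s \in \TT$, define the unitary
\[
v(s) = \begin{pmatrix} 1 & 0 \\ 0 & s \end{pmatrix} \cdot \frac{1}{2} \begin{pmatrix} 1+s^2 & 1-s^2 \\ 1-s^2 & 1+s^2 \end{pmatrix} \; .
\]
For $j \in \ZZ/d\ZZ$, put $v_j = v(\theta^j)$ and
\[
u_j = v_j \oplus (\theta^{4j}, \theta^{5j}, \ldots, \theta^{(d-1)j}) \in \cU(B) \; .
\]
Note that $u_0 = 1$.

\begin{lemma}\label{lem.basis-B}
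The unitaries $u_j$ form an orthonormal basis of $L^2(B,\tau)$. Any three of the matrices $v_j$ are linearly independent. If $d \geq 5$, no positive power of $v_1$ is scalar.
\end{lemma}

\begin{proof}
We have $v(s) = f_0 + s f_1 + s^2 f_2 + s^3 f_3$, where
\[
f_0 = \frac12\begin{pmatrix} 1 & 1 \\ 0 & 0 \end{pmatrix} , \quad
f_1 = \frac12\begin{pmatrix} 0 & 0 \\ 1 & 1 \end{pmatrix} , \quad
f_2 = \frac12\begin{pmatrix} 1 & -1 \\ 0 & 0 \end{pmatrix} , \quad
f_3 = \frac12\begin{pmatrix} 0 & 0 \\ -1 & 1 \end{pmatrix} \; .
\]
Let $f_4,\ldots,f_{d-1}$ be the minimal projections of $\CC^{d-4}$. Then $\tau(f_m f_n^*) = d^{-1}\delta_{mn}$ and $u_j = \sum_{m=0}^{d-1} \theta^{jm} f_m$. This gives the first statement. The second follows from the Vandermonde determinant.

Assume that a positive power of $v_1$ is scalar. Since $\det v_1 = \theta^3$, the eigenvalues of $v_1$ are roots of unity. So $\Tr(v_1) = (1+\theta+\theta^2+\theta^3)/2$ is an algebraic integer. When $d \geq 5$ and $d \neq 6$, the field $\mathbb{Q}(\theta)$ has degree at least $4$, so that $1,\theta,\theta^2,\theta^3$ are part of a $\ZZ$-basis of its ring of integers $\ZZ[\theta]$. This is a contradiction. When $d = 6$, we have $\Tr(v_1) = i\sqrt{3}/2$, which is not an algebraic integer either.
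\end{proof}

We next choose unitaries $W_a \in M_d(\CC)$, $a \in \ZZ/d\ZZ$, with $W_0 = 1$ and
\begin{equation}\label{eq.translates}
\Tr(b \, W_a W_c^*) = 0 \quad\text{for all $b \in B$ and $a \neq c$.}
\end{equation}
When $d \geq 5$, we follow \cite{bakshi-bhat} and define $W_a$ on the orthonormal basis of Lemma \ref{lem.basis-B} by $W_a(u_j) = \theta^{aj} u_j$. Since $\langle b u_j , u_j \rangle = \tau(b)$ for every $j$, the left-hand side of \eqref{eq.translates} equals $\tau(b) \sum_j \theta^{(a-c)j} = 0$. When $d = 4$, we let $W_0,\ldots,W_3$ be the right multiplications on $B = M_2(\CC)$ by the identity and the three Pauli matrices. Then \eqref{eq.translates} holds because the map $v \mapsto bvb'$ on $M_2(\CC)$ has trace $\Tr(b)\Tr(b')$.

For every $g = (g_a)_a \in \cU(B)^d$, define
\[
\cE(g) = \{ E_{a,j} \mid a,j \in \ZZ/d\ZZ \} \quad\text{where}\quad E_{a,j} = g_a \, u_j \, W_a \; .
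\]
We call $a$ the \emph{class} of $E_{a,j}$. Letting the basis $(g_a u_j)_j$ of $B$ depend on the class is the device of controlled families used in \cite{werner,reutter-vicary}. For $d = 4$, the set $\cE(g)$ is just a controlled tensor product of two bases in dimension $2$.

\begin{proof}[Proof of Theorem \ref{thm.large}]
We have $\Tr(E_{a,j} E_{c,l}^*) = \Tr(u_l^* g_c^* g_a u_j \, W_a W_c^*)$. This vanishes for $a \neq c$ by \eqref{eq.translates}, and for $a = c$ and $j \neq l$ by Lemma \ref{lem.basis-B}. So every $\cE(g)$ is a unitary error basis.

The group $\cU(B)^d$ is connected. A real analytic function on it is therefore either identically zero or nonzero almost everywhere. Fix three distinct pairs of indices and denote by $x,y,z$ the corresponding elements of $\cE(g)$. We prove that the commutator $[xy^*,zy^*]$ is not identically zero as a function of $g$. Assume that it is. After reordering $x,y,z$, there are three cases.

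\emph{All three elements have the same class.} If $j,l,m$ are their second indices, then $v_j v_l^*$ and $v_m v_l^*$ are commuting unitaries in $M_2(\CC)$. Together with $1$, they span a space of dimension at most $2$. So $v_j,v_l,v_m$ are linearly dependent, contradicting Lemma \ref{lem.basis-B}.

\emph{The elements $x,y$ have class $a$, and $z$ has class $c \neq a$.} We can write $zy^* = g_c w$, where neither the unitary $w$ nor $xy^*$ depends on $g_c$. So $xy^*$ commutes with $hw$ for every $h \in \cU(B)$, and hence with $B$. But $xy^* = g_a u_j u_l^* g_a^*$ with $j \neq l$. It follows that $v_j v_l^*$ is scalar, again contradicting Lemma \ref{lem.basis-B}.

\emph{The three classes are distinct.} As in the previous case, $xy^*$ commutes with $B$, for every $g$. If $a$ is the class of $x$, then $xy^* = g_a w'$, where the unitary $w'$ does not depend on $g_a$. So every element of $\cU(B)$ commutes with $B$, which is absurd.

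We conclude that for almost every $g$, the basis $\cE(g)$ contains no commutative triple.

Put $N = d!$. When $d \geq 5$, consider $(E_{a,1} E_{a,0}^*)^N = g_a u_1^N g_a^*$ for $a = 0,1$. By Lemma \ref{lem.basis-B}, the unitary $v_1^N$ is not scalar, so that it does not commute with all of its unitary conjugates. These two elements thus fail to commute for some $g$. When $d = 4$, the $W_a$ commute with $B$ and have square $1$. The elements $(E_{a,0}E_{0,0}^*)^N = (g_a g_0^*)^N$ for $a = 1,2$ then fail to commute for some $g$. In both cases, they fail to commute for almost every $g$. By Lemma \ref{lem.obstructions}, the basis $\cE(g)$ is then not equivalent to a monomial basis.

Finally, consider the real analytic function
\[
F(g) = |\Tr(E_{0,1} E_{0,0}^* E_{1,0} E_{1,1}^*)|^2 = |\Tr(g_0 u_1 g_0^* \, g_1 u_1^* g_1^*)|^2 \; .
\]
We have $F(g) = d^2$ if and only if $g_0 u_1 g_0^*$ and $g_1 u_1 g_1^*$ are proportional. Since $v_1$ is not scalar, $F$ is not constant. The finite set $\{ |\Tr(x_1x_2^*x_3x_4^*)| \mid x_1,\ldots,x_4 \in \cE\}$ only depends on the equivalence class of a basis $\cE$. So the parameters $g$ for which $\cE(g)$ lies in a given equivalence class belong to finitely many level sets of $F$ and form a null set. The theorem follows.
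\end{proof}

\section{Monomial bases in dimension three}\label{sec.three}

From now on, $d = 3$. Put $\omega = \exp(2\pi i/3)$. We index the standard basis of $\CC^3$ by $j \in \ZZ/3\ZZ$ and define $X e_j = e_{j+1}$ and $Z e_j = \omega^j e_j$. A \emph{weighted shift} is a matrix $Y$ of the form $Y e_j = w_j e_{j+1}$. For distinct elements $x,y,z$ of a unitary error basis, we put
\[
t(x,y,z) = \tfrac{1}{3} \, |\Tr(xy^*zy^*)| \; .
\]
This number is preserved by equivalence. It is also symmetric in $x,y,z$. Indeed, because $xy^*$ and $zy^*$ have trace zero, the coefficient of $s_1s_2s_3$ in $\det(s_1x+s_2y+s_3z)$ equals $-\det(y)\Tr(xy^*zy^*)$.

\begin{theorem}\label{thm.dichotomy}
For a unitary error basis $\cE$ in dimension $3$, the following are equivalent.
\begin{enumerate}
\item $\cE$ is equivalent to a shift-and-multiply basis $\{X^a D_a Z^j \mid a,j \in \ZZ/3\ZZ\}$, where $D_0,D_1,D_2$ are diagonal unitaries.
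\item $\cE$ is equivalent to a monomial basis.
\item $\cE$ contains a commutative triple.
\item For all distinct $x,y \in \cE$, there is a third element $z \in \cE$ with $t(x,y,z) = 0$.
\item There are distinct $x,y,z \in \cE$ with $t(x,y,z) = 0$.
\end{enumerate}
\end{theorem}

Three elements of $\TT$ with sum zero are the vertices of an equilateral triangle. So a diagonal unitary in $M_3(\CC)$ of trace zero is a multiple of $Z$ or of $Z^2$. This observation was used in \cite{nathanson} to study three orthogonal maximally entangled states. It leads to the following normal form.

\begin{lemma}\label{lem.normal-form}
Let $x,y$ be distinct elements of a unitary error basis in dimension $3$. There is an equivalence that maps $x$ to $Z^2$ and $y$ to $Z$. It maps each of the seven other elements $z$ to a unitary whose diagonal entries have a common value $\beta_z$. We have $|\beta_z| = t(x,y,z)$ and
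\begin{equation}\label{eq.sum-rule}
\sum_{z \neq x,y} |\beta_z|^2 = 1 \; .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Tr(xy^*) = 0$, there is a unitary $A$ with $Axy^*A^* \in \TT Z$. Apply $z \mapsto Azy^*A^*Z$ and rescale the image of $x$. A matrix is orthogonal to $Z$ and $Z^2$ if and only if its diagonal is constant, and $\Tr(Z^2Z^*zZ^*) = \Tr(z) = 3\beta_z$. Formula \eqref{eq.sum-rule} is Parseval's identity for the identity matrix.
\end{proof}

\begin{lemma}\label{lem.types}
Let $z \in M_3(\CC)$ be a unitary with constant diagonal $\beta$. Then $z$ is of one of the following types.
\begin{enumerate}[label=(\alph*)]
\item $z$ is scalar.
\item $\beta = 0$, and $z$ or $z^*$ is a weighted shift.
\item $z = \beta(1 + Y + \kappa Y^*)$, where $\beta$ and $\kappa$ are nonzero and $Y$ is a nonzero multiple of a unitary weighted shift. The weights of $Y$ satisfy
\begin{equation}\label{eq.weights}
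|w_0| = |w_1| = |w_2| = \frac{|1+\kappa|}{|\kappa|} \qquad\text{and}\qquad w_0w_1w_2 = -|w_0|^2 \, \frac{1+\kappa}{\overline{\kappa}} \; .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p_j = z_{j+1,j}$ and $q_j = z_{j,j+1}$. Since the rows and columns of $z$ have norm $1$, we get $|p_j|^2 + |q_l|^2 = 1-|\beta|^2$ whenever $j \neq l$. So $|p_j|$ and $|q_j|$ do not depend on $j$. The $(j+1,j)$-entries of $zz^*$ and $z^*z$ give
\begin{equation}\label{eq.off-diagonal}
\overline{\beta} p_j + \beta \overline{q_j} + q_{j+1}\overline{p_{j-1}} = 0 \qquad\text{and}\qquad \overline{\beta} p_j + \beta \overline{q_j} + q_{j-1}\overline{p_{j+1}} = 0 \; .
\end{equation}
If $\beta = 0$, then $p = 0$ or $q = 0$, and we are in case (b). Let $\beta \neq 0$. If one of the vectors $p,q$ is zero, then so is the other, and we are in case (a). Otherwise, the difference of the two equations in \eqref{eq.off-diagonal} shows that $q$ is proportional to $\overline{p}$. Write $p_j = \beta w_j$ and $q_j = \beta\kappa\overline{w_j}$. Then \eqref{eq.off-diagonal} becomes $(1+\kappa)\overline{w_j} + \overline{\kappa}\, w_{j+1}w_{j-1} = 0$, which implies \eqref{eq.weights}.
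\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.dichotomy}]
The implications (i) $\Rightarrow$ (ii) and (iv) $\Rightarrow$ (v) are trivial.

(i) $\Rightarrow$ (iv). If $x,y,z$ are the products of $X^a,X^b,X^c$ with diagonal matrices, then $xy^*zy^*$ has zero diagonal unless $a+b+c = 0$ in $\ZZ/3\ZZ$.

(ii) $\Rightarrow$ (iii). An even and an odd permutation of three points agree in exactly one point. Monomial unitaries supported on such permutations are thus never orthogonal. So the nine elements of a monomial basis are supported on three permutations. At least three of them have the same support, and these form a commutative triple.

(iii) $\Rightarrow$ (i). By Lemma \ref{lem.normal-form}, we may assume that the commutative triple is $Z^2,Z,z$. Then $z$ commutes with $Z$ and has constant diagonal, so that $z$ is scalar. By \eqref{eq.sum-rule}, the six remaining elements are of type (b). Since the weighted shifts form a space of dimension $3$, three of them are weighted shifts and three are adjoints of weighted shifts. If $y_1,y_2$ are distinct elements of the same kind, then $y_1^*y_2$ is a diagonal unitary of trace zero, and thus a multiple of $Z$ or $Z^2$. Up to scalars, $\cE$ is therefore of the form stated in (i).

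(v) $\Rightarrow$ (iii). We may assume that $x = Z^2$ and $y = Z$. If some element of $\cE$ is scalar, it forms a commutative triple with $Z$ and $Z^2$. So assume that the seven other elements are of type (b) or (c). The element $z$ is of type (b). Replacing $\cE$ by $\cE^*$ if necessary, we may assume that $z$ is a weighted shift. By \eqref{eq.sum-rule}, type (c) occurs as well.

Let $\beta(1+Y+\kappa Y^*) \in \cE$ be of type (c). Its orthogonality to $z$ says that $\Tr(Yz^*) = 0$. Since $Yz^*$ is a multiple of a diagonal unitary, $Y$ is a multiple of $Zz$ or of $Z^2z$. If both possibilities occurred, the two corresponding elements of $\cE$ would have inner product $3\beta\overline{\beta'} \neq 0$. So there is one unitary weighted shift $S$ such that all elements of type (c) belong to the linear span of $1,S,S^*$. In particular, they commute.

Denote by $V$ the linear span of the elements of type (c). It is the orthogonal complement of the other elements of $\cE$, each of which is an eigenvector of $\Ad Z$. So $V$ is invariant under $\Ad Z$. The matrices $1,S,S^*$ are eigenvectors of $\Ad Z$ for distinct eigenvalues, and an element of type (c) has a nonzero component along each of them. Hence $\dim V = 3$. There are thus three elements of type (c), and they form a commutative triple.
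\end{proof}

\section{A nonmonomial basis in dimension three}\label{sec.klein}

Put $\zeta = \exp(2\pi i/7)$. For $b \in \ZZ/7\ZZ$, define the unitary weighted shift $S_b$ by $S_b e_j = \zeta^{2^j b} e_{j+1}$. This makes sense because $2^3 \equiv 1 \bmod 7$. Define
\begin{equation}\label{eq.klein}
K_b = \frac{1}{\sqrt{7}} \, \bigl( 1 + (\omega-1)(S_b + S_b^*) \bigr) \qquad\text{and}\qquad \cK = \{Z,Z^2\} \cup \{K_b \mid b \in \ZZ/7\ZZ\} \; .
\end{equation}

\begin{theorem}\label{thm.klein}
The set $\cK$ is a unitary error basis. It contains no commutative triple and is not equivalent to a monomial basis.
\end{theorem}

\begin{proof}
Since $S_b^3 = \zeta^{7b} = 1$, the eigenvalues of $S_b + S_b^*$ belong to $\{2,-1\}$. So the normal matrix $\sqrt{7}\,K_b$ has its eigenvalues in $\{2\omega-1, 2-\omega\}$. Both numbers have modulus $\sqrt{7}$, so that $K_b$ is unitary. It has constant diagonal and is thus orthogonal to $Z$ and $Z^2$.

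Write $\varepsilon(n) = 1$ for $n \in \{1,2,4\}$ and $\varepsilon(n) = -1$ for $n \in \{3,5,6\}$. For $b \neq c$, the quadratic Gauss sum gives
\begin{equation}\label{eq.gauss}
\Tr(S_bS_c^*) = \zeta^{b-c} + \zeta^{2(b-c)} + \zeta^{4(b-c)} = \frac{-1 + i\sqrt{7}\,\varepsilon(b-c)}{2} \; .
\end{equation}
Since $|\omega-1|^2 = 3$, we find that $7\Tr(K_bK_c^*) = 3 + 6\Re\Tr(S_bS_c^*) = 0$. So $\cK$ is a unitary error basis.

We have $t(Z^2,Z,K_b) = 1/\sqrt{7}$ for all $b$. Condition (iv) of Theorem \ref{thm.dichotomy} thus fails, and so do (ii) and (iii).
\end{proof}

We can now deduce our main result.

\begin{corollary}\label{cor.main}
For every $d \geq 3$, there is a unitary error basis $\cE$ in dimension $d$ such that neither $\cE$ nor $\cE^*$ is equivalent to a monomial basis, to a nice basis or to a quantum shift-and-multiply basis. For $d \leq 2$, there is no such basis.
\end{corollary}

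\begin{proof}
The adjoint of a monomial basis is monomial. So the first statement follows from Theorems \ref{thm.large} and \ref{thm.klein} and Lemma \ref{lem.obstructions}. The case $d = 1$ is trivial, and every unitary error basis in dimension $2$ is equivalent to the Pauli basis by \cite{vollbrecht-werner}.
\end{proof}

The basis $\cK$ has more symmetry than is visible in \eqref{eq.klein}. We use the following classical facts, for which we refer to \cite[Section 1]{elkies}. The matrices $X$ and $T = \diag(\zeta,\zeta^2,\zeta^4)$ generate a group $P$ of order $21$, which is contained in Klein's group $G \subset \operatorname{SU}(3)$. We have $G \cong \PSL_2(\mathbb{F}_7)$, and $G/P$ is the projective line over $\mathbb{F}_7$. The action of $G$ by conjugation on the matrices of trace zero is irreducible.

\begin{proposition}\label{prop.symmetry}
Let $g_1,\ldots,g_8$ be representatives for $G/P$. Then $\cE = \{1\} \cup \{g_nZg_n^* \mid 1 \leq n \leq 8\}$ is a unitary error basis, equivalent to $\cK$ or to $\overline{\cK}$. Moreover, $t(x,y,z) = 1/\sqrt{7}$ for all distinct $x,y,z \in \cK$.
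\end{proposition}

\begin{proof}
The line $\CC Z$ is invariant under conjugation by $P$. Frobenius reciprocity gives a nonzero intertwiner from the induced representation of $G$ to the matrices of trace zero. Both spaces have dimension $8$ and the second is irreducible. So the intertwiner is a multiple of a unitary, and the eight lines $\CC g_nZg_n^*$ are orthogonal. This proves that $\cE$ is a unitary error basis.

The element $T$ cyclically permutes the seven lines different from $\CC Z$, and $X$ fixes one of them. Up to scalars, $Z\cE$ thus consists of $Z$, $Z^2$ and the seven matrices $T^bCT^{-b}$, where $XCX^* \in \TT C$. By \eqref{eq.sum-rule}, the constant diagonal $\beta$ of $C$ has modulus $1/\sqrt{7}$. In particular, $\Tr(C) \neq 0$, so that $C$ commutes with $X$. By Lemma \ref{lem.types}, we get $C = \beta(1 + wX + \kappa\overline{w}X^*)$.

Note that $T^bXT^{-b} = S_b$. With $\eta = (-1+i\sqrt{7})/2$, the orthogonality of $TCT^*$ and $C$ reads $3 + |w|^2(\eta + |\kappa|^2\overline{\eta}) = 0$. So $|\kappa| = 1$ and $|w|^2 = 3$. By \eqref{eq.weights}, we have $\kappa \in \{-\omega,-\overline{\omega}\}$, and $w^3$ is determined by $\kappa$. The matrix $K_0$ corresponds to $\kappa = -\omega$ and its complex conjugate to $\kappa = -\overline{\omega}$. Since conjugation by $Z$ multiplies $w$ by $\omega$, and since $\overline{S_b} = S_{-b}$, we conclude that $\cE$ is equivalent to $\cK$ or to $\overline{\cK}$.

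The group $G$ acts transitively on the $2$-element subsets and on the $3$-element subsets of the projective line. So $t$ equals $|\beta| = 1/\sqrt{7}$ on all triples in $\cE$ that contain $1$, and takes a single value $t_0$ on the other triples. Applying \eqref{eq.sum-rule} to two elements different from $1$, we get $1/7 + 6t_0^2 = 1$. So also $t_0 = 1/\sqrt{7}$.
\end{proof}

\section{Rigidity of the basis $\cK$}\label{sec.isolated}

The bases in Theorem \ref{thm.large} and in Theorem \ref{thm.dichotomy}(i) come with continuous parameters. We finally prove that $\cK$ has none.

\begin{theorem}\label{thm.isolated}
Every unitary error basis that is sufficiently close to $\cK$, viewed as a point of $\operatorname{U}(3)^9$, is equivalent to $\cK$.
\end{theorem}

\begin{proof}
Let $\cE$ be a unitary error basis close to $\cK$. Since $Z$ has simple spectrum, the equivalence in Lemma \ref{lem.normal-form} can be chosen close to the identity. So we may assume that $\cE$ contains $Z$ and $Z^2$. Its other elements are close to the $K_b$ and thus of type (c). Write them as $\beta_b(1+Y_b+\kappa_bY_b^*)$ and denote by $w_{b,j}$ the weights of $Y_b$. The numbers $\kappa_b$ and $w_{b,j}$ determine $\cE$ up to scalars. For $\cK$, they are given by
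\begin{equation}\label{eq.base-point}
\kappa_b = -\omega \qquad\text{and}\qquad w_{b,j} = (\omega-1)\,\zeta^{2^jb} \; .
\end{equation}
After conjugating by a diagonal unitary close to $1$, we may further assume that
\begin{equation}\label{eq.gauge}
w_{0,0} = w_{0,1} = w_{0,2} \; .
\end{equation}
Put $\gamma_{bc} = \sum_j w_{b,j}\overline{w_{c,j}}$. Orthogonality means that
\begin{equation}\label{eq.orthogonality}
3 + \gamma_{bc} + \kappa_b\overline{\kappa_c}\,\overline{\gamma_{bc}} = 0 \quad\text{for all $b \neq c$.}
\end{equation}
The rows of a unitary have norm $1$. Using \eqref{eq.weights}, we can therefore rewrite \eqref{eq.sum-rule} as
\begin{equation}\label{eq.sum-kappa}
\sum_b \bigl( 1 + |1+\kappa_b|^2(1+|\kappa_b|^{-2}) \bigr)^{-1} = 1 \; .
\end{equation}
The equations \eqref{eq.weights}, taken for every $b$, and \eqref{eq.gauge}--\eqref{eq.sum-kappa} are smooth near the point \eqref{eq.base-point}. It suffices to prove that their linearization at this point only has the zero solution, because then \eqref{eq.base-point} is an isolated solution.

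Take a solution of the linearized equations and write $\dot{\kappa}_b = -\omega(\alpha_b + i\varphi_b)$ with $\alpha_b,\varphi_b \in \RR$. From \eqref{eq.orthogonality}, we get
\begin{equation}\label{eq.linearized}
2\Re\dot{\gamma}_{bc} + \bigl( \alpha_b + \alpha_c + i(\varphi_b-\varphi_c) \bigr) \, \overline{\gamma_{bc}} = 0 \; .
\end{equation}
By \eqref{eq.gauss}, we have $\overline{\gamma_{bc}} = -\frac32 (1 + i\sqrt{7}\,\varepsilon(b-c))$ at the point \eqref{eq.base-point}. The imaginary part of \eqref{eq.linearized} thus says that
\[
\varphi_b - \varphi_c + \sqrt{7}\,\varepsilon(b-c)(\alpha_b+\alpha_c) = 0 \; .
\]
Add these equations for the pairs $(b+1,b)$, $(b,b-1)$ and $(b-1,b+1)$. Since $\varepsilon(1) = 1$ and $\varepsilon(-2) = -1$, we obtain $\alpha_b = 0$ for every $b$. So all $\varphi_b$ have the same value $\varphi$. The derivative of $|1+\kappa_b|^2$ is then $2\varphi\Im(\omega)$ for every $b$, and \eqref{eq.sum-kappa} forces $\varphi = 0$. We have proved that $\dot{\kappa}_b = 0$.

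It now follows from \eqref{eq.weights} that $\dot{w}_{b,j} = i\psi_{b,j}w_{b,j}$, where $\psi_{b,j} \in \RR$ and $\sum_j \psi_{b,j} = 0$. Equation \eqref{eq.linearized} reduces to
\[
\sum_j (\psi_{b,j} - \psi_{c,j}) \, \sin\bigl( 2\pi \, 2^j(b-c)/7 \bigr) = 0 \; .
\]
So for every nonzero $n \in \ZZ/7\ZZ$, the function $b \mapsto \sum_j \psi_{b,j}\sin(2\pi\,2^jn/7)$ is invariant under translation by $n$, and hence constant. The three functions $n \mapsto \sin(2\pi\,2^jn/7)$ are linearly independent, because the six residues $\pm 1,\pm 2,\pm 4$ are distinct. It follows that $\psi_{b,j}$ does not depend on $b$. By \eqref{eq.gauge}, the three numbers $\psi_{0,j}$ are equal. Since their sum is zero, all $\psi_{b,j}$ vanish.
\end{proof}

\begin{remark}
We do not obtain a full classification in dimension $3$. By Theorem \ref{thm.dichotomy}, what remains is to find all bases on which $t$ vanishes nowhere, that is, to solve \eqref{eq.weights} and \eqref{eq.orthogonality} for seven elements of type (c). We do not know whether every such basis is equivalent to $\cK$ or to $\overline{\cK}$.
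\end{remark}

\end{document}
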